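# Sharp thresholds for random Vietoris–Rips complexes and bodies of constant width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every degree $k\ge1$, the Vietoris–Rips complex of $n$ random points on a $d$-manifold recovers the homology of the manifold at a sharp threshold $nr^d=C_k\log n$. On a closed manifold, $C_1<C_2<C_3<\cdots$ if $d\ge3$, and $C_1<C_2=C_3=\cdots$ if $d=2$. This proves a conjecture of Bobrowski. We also find the sharp threshold for recovering the homotopy type. For the uniform distribution on a closed manifold of volume one, its constant is the reciprocal of the least volume of a body of constant width one. For convex domains we obtain the sharp contractibility threshold. In both settings we determine the exponential decay rate of the Betti numbers in the supercritical regime.

## 1. Introduction

For a metric space $X$, the Vietoris–Rips complex $R(X,r)$ consists of the finite subsets of diameter less than $r$. We write $R(X)=R(X,1)$. Homology has coefficients in a fixed field.

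Throughout, $M$ has dimension $d\ge2$. It is either a closed connected smooth Riemannian manifold or a convex body in $\mathbb R^d$ with smooth boundary. The set $X_n$ consists of $n$ independent points with a continuous density $f>0$ on $M$. We put $\Lambda=nr^d$, and "a.a.s." means with probability tending to 1.

### Previous results

For uniform points in a convex body, Kahle [K] proved that $\mathbb E\beta_k(R(X_n,r))=O(n\Lambda^ke^{-c\Lambda})$ for some $c>0$ when $\Lambda\to\infty$. He deduced that the complex is a.a.s. $k$-connected when $\Lambda$ is a large multiple of $\log n$. Müller and Stehlík [MS] strengthened this to contractibility, answering a question in [K]. These results do not identify the constants.

For Čech complexes on closed manifolds, sharp thresholds were found by Bobrowski and Weinberger [BW], Bobrowski and Oliveira [BO], and Bobrowski [B]. Their tool is Morse theory for the distance function, which does not apply to Rips complexes.

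For Rips complexes on the flat torus, Iyer and Yogeshwaran [IY] found the thresholds at which isolated faces disappear. Bobrowski [B, §9] then conjectured that homological connectivity of the Rips complex has sharp thresholds $C_k\log n$, with $C_1<\dots<C_d$. To my knowledge, no such threshold was known for any $k\ge1$ and $d\ge2$.

### New results

Call a complex *$k$-acyclic* if $\tilde H_j=0$ for all $j\le k$. Thus $(-1)$-acyclic means nonempty, and the condition is vacuous for $k\le-2$. We write $|U|$ for outer Lebesgue measure.

Let $D$ be either $\mathbb R^d$ or the half-space $\mathbb H=\{x_d\ge0\}$. For a finite set or tuple $\sigma$, let $B(\sigma,t)$ be the set of points of the ambient space ($D$ or $M$) at distance less than $t$ from **every** point of $\sigma$. Define $B[\sigma,t]$ in the same way with "at most $t$". For empty $\sigma$, both are the whole space. Set

$$v_k(D)=\inf\{|U|:\ U\subset D\text{ bounded},\ R(D\setminus U)\text{ is not $k$-acyclic}\},$$

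$$v_\infty(D)=\inf\{|B(\sigma,1)|:\ \sigma\subset D\text{ finite and nonempty},\ \operatorname{diam}\sigma\le1\}.$$

Write $v_k=v_k(\mathbb R^d)$ and $v_k^+=v_k(\mathbb H)$. We will see that these numbers are positive and finite. For $1\le k\le\infty$ put

$$a_k=v_k\min_Mf,\qquad a_k^+=v_k^+\min_{\partial M}f,\qquad C_k=\max\Big\{\frac1{a_k},\ \frac{1-1/d}{a_k^+}\Big\}.$$

Here and below, terms involving $a_k^+$ are omitted when $M$ is closed.

**Theorem A (sharp thresholds).** There is $r_0=r_0(M,f)>0$ such that the following holds for all $1\le k\le\infty$ and $\varepsilon>0$.

1. Suppose $\Lambda\ge(1+\varepsilon)C_k\log n$. Then a.a.s., simultaneously for all $s\in[r,r_0]$, we have $H_k(R(X_n,s))\cong H_k(M)$ if $k<\infty$, and $R(X_n,s)\simeq M$ if $k=\infty$.
2. Suppose $\Lambda\to\infty$ and $\Lambda\le(1-\varepsilon)C_k\log n$. If $k<\infty$, then $\beta_k(R(X_n,r))\to\infty$ in probability. If $k=\infty$, this holds in some fixed finite degree, so a.a.s. $R(X_n,r)\not\simeq M$.

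**Theorem B (Betti numbers).** Let $k<\infty$, let $\Lambda$ be as in Theorem A(2), and put

$$\mu_k=ne^{-a_k\Lambda}+n^{1-1/d}e^{-a_k^+\Lambda}.$$

Then $\beta_k=\beta_k(R(X_n,r))$ satisfies $\mathbb E\beta_k=\mu_ke^{o(\Lambda)}$, and $\Lambda^{-1}\log(\beta_k/\mu_k)\to0$ in probability.

Let $b_d$ be the least volume of a convex body of constant width 1 in $\mathbb R^d$. Determining $b_d$ is the Blaschke–Lebesgue problem. The Blaschke–Lebesgue theorem states that $b_2=(\pi-\sqrt3)/2$, the area of the Reuleaux triangle [MMO].

**Theorem C (the constants).**

1. $v_1\ge v_2\ge\cdots$ and $\lim v_k=v_\infty=b_d$. Also $v_k^+\ge v_k/2$ for all $k\le\infty$.
2. If $d\ge3$, then $v_k>v_{k+1}$ for every finite $k\ge1$.
3. If $d=2$, then $b_2<\pi/4\le v_1\le1$, and $v_k=b_2$ for all $k\ge2$.

These theorems have the following consequences.

* **Bobrowski's conjecture holds.** For uniform points on a closed manifold of volume 1, such as the flat torus, $C_k=1/v_k$. Hence $C_1<\dots<C_d$. The proofs also apply to Poisson samples, with $(1-p)^n$ replaced by $e^{-np}$.
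* **The planar contractibility threshold is explicit.** For uniform points in a smooth planar convex body of area 1, it is
$$nr^2=\frac{2}{\pi-\sqrt3}\,\log n .$$
This is also the vanishing threshold of every $H_k$ with $k\ge2$.
* **Evaluating the homotopy threshold on a closed manifold is equivalent to finding $b_d$.** For uniform points on a closed 3-manifold of volume 1, Meissner's bodies and the lower bound in the preprint [J] give $2.381<C_\infty<2.423$.
* **Isolated faces do not determine the threshold.** On the unit flat 2-torus, isolated edges disappear at $\Lambda=(2\pi/3-\sqrt3/2)^{-1}\log n\approx0.814\log n$ [IY], whereas $C_1\ge1$.

The results are first-order: we do not determine the critical window. Apart from the cases in Theorem C(3), the constants are characterized variationally and not in closed form.

### Method

There are three main deterministic ingredients.

* A Euclidean Rips complex is the nerve of a family of convex sets in the space of bodies of constant width (§3). This is in the spirit of the injective-hull description of Lim, Mémoli and Okutan [LMO].
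* A void of volume less than $v_k$ creates no homology in degrees up to $k$, even if edges of length close to 1 are added or deleted arbitrarily (§6). This controls classes of very short persistence, which interleaving arguments do not detect.
* A sample that meets every maximal set of diameter $r$ has the correct homotopy type (§7). Earlier reconstruction theorems, such as [L, Ma], require the sample to meet every ball of some smaller radius.

## 2. Preliminaries

We use the following elementary facts.

**(F1)** Let $\tau$ be a simplex of $\Delta'$ with $m$ vertices, and let $\Delta$ consist of the simplices not containing $\tau$. Deleting $\tau$ from the simplices that contain it gives an isomorphism
$$H_i(\Delta',\Delta)\cong\tilde H_{i-m}(\operatorname{lk}_{\Delta'}\tau).$$
We apply this when one vertex or one edge is added to a clique complex. Infinite families of additions reduce to finite ones because chains are finite.

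**(F2)** Every finite subcomplex of $R(Y,t)$ lies in $R(Y,t')$ for some $t'<t$. If $Y\subset Y'$ and every point of $Y'$ is within $\delta$ of a point of $Y$, there is a simplicial map $R(Y',t)\to R(Y,t+2\delta)$ fixing $Y$.

**(F3)** If $Y\subset\mathbb R^d$ is nonempty and convex, then $R(Y,t)$ is contractible. Indeed, any finite subcomplex can be shrunk to a point by homotheties, in steps so small that consecutive maps are contiguous. For closed $M$, Hausmann's theorem [Hau] gives $R(M,t)\simeq M$ for all small $t$.

For a point $p$ of a simplicial complex, let $\operatorname{top}(p)$ be the set of vertices at which its barycentric coordinate is largest.

**Lemma 2.1.** Let $\Sigma$ be a subcomplex of $\Delta$, and let $g:\Sigma\to\Delta$ be continuous. Suppose that $g(p)$ and $\operatorname{top}(p)$ lie in a common simplex for each $p$. Then $g$ is homotopic to the inclusion.

*Proof.* Consider the simplex of the barycentric subdivision given by a flag $\sigma_0\subset\dots\subset\sigma_m$. On it, $\operatorname{top}(p)\supset\sigma_0$. So both maps send it into the closed star of $\sigma_0$ in $\Delta$. These stars are contractible, and they shrink on passing to faces. The carrier lemma [Bj, Lemma 10.1] applies. ∎

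## 3. Constant width and links

Let $\mathcal W$ be the set of convex bodies of constant width 1 in $\mathbb R^d$. Identify $K$ with its support function $h_K$ on the unit sphere. Constant width means $h_K(u)+h_K(-u)=1$, so $\mathcal W$ is a convex subset of $C(S^{d-1})$. We use the supremum norm.

We need these classical facts [MMO].

* Every $K\in\mathcal W$ has diameter 1 and is the intersection of the closed unit balls centred in $K$.
* Every set of diameter at most 1 lies in some $K\in\mathcal W$.
* If $u$ is a unit vector and $p$ minimizes $\langle\cdot,u\rangle$ on $K\in\mathcal W$, then $p+u\in\partial K$.

For $Y\subset\mathbb R^d$ put $E(Y)=\{K\in\mathcal W:Y\cap\operatorname{int}K=\emptyset\}$.

**Lemma 3.1.** $R(Y)\simeq\mathcal W\setminus E(Y)$.

*Proof.* For $y\in Y$, the set
$$O_y=\{K:y\in\operatorname{int}K\}=\{K:h_K(u)>\langle y,u\rangle\text{ for all }u\}$$
is convex and open in $\mathcal W$. These sets have union $\mathcal W\setminus E(Y)$. A finite set lies in the interior of some $K\in\mathcal W$ exactly when its diameter is less than 1. So the nerve is $R(Y)$, and the nerve theorem [Hat, Corollary 4G.3] applies. ∎

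**Lemma 3.2 (links).** Let $\sigma\subset D$ have $m\ge0$ points and diameter less than $t$. Let $Z\subset B(\sigma,t)$, and suppose that $B(\sigma,t)\setminus Z$ is bounded with measure less than $t^dv_k(D)$. Then $R(Z,t)$ is $(k-m)$-acyclic.

*Proof.* Rescale to $t=1$. The case $m=0$ is the definition of $v_k(D)$.

Let $\sigma=\tau\sqcup\{a\}$. If $a\in Z$, then $R(Z)$ is a cone. Otherwise put $Z'=Z\cup(B(\tau,1)\setminus B(a,1))$. Then $B(\tau,1)\setminus Z'=B(\sigma,1)\setminus Z$. By induction, both $R(Z')$ and $R(Z'\cup\{a\})$ are $(k-m+1)$-acyclic. The link of $a$ in the latter is $R(Z)$. Now apply (F1). ∎

*Proof of Theorem C(1).* Monotonicity is immediate from the definition. If $|U|<b_d$, then $E(\mathbb R^d\setminus U)=\emptyset$, so $R(\mathbb R^d\setminus U)$ is contractible by Lemma 3.1. Thus $v_k\ge b_d$ for finite $k$.

Taking $Z=\emptyset$ in Lemma 3.2 gives

$$v_k(D)\le|B(\sigma,1)|\qquad\text{if }1\le\#\sigma\le k+1\text{ and }\operatorname{diam}\sigma\le1. \tag{1}$$

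The case of diameter exactly 1 follows by continuity. Hence

$$\lim_{k\to\infty}v_k(D)\le v_\infty(D). \tag{2}$$

If finite sets $\sigma_m$ increase to a dense subset of $K\in\mathcal W$, then $B[\sigma_m,1]$ decreases to $K$. So $v_\infty\le b_d$, and therefore $\lim v_k=v_\infty=b_d$.

Finally, let $Y\subset\mathbb H$, and let $\bar Y$ be its reflection in $\partial\mathbb H$. Folding $\mathbb R^d$ onto $\mathbb H$ is 1-Lipschitz, so $R(Y)$ is a retract of $R(Y\cup\bar Y)$. This gives $v_k\le2v_k^+$ for finite $k$. The case $k=\infty$ follows from (2). ∎

## 4. Homology in a prescribed degree

The definition of $v_k(D)$ allows homology in any degree up to $k$. We now show that degree exactly $k$ costs no more volume.

**Proposition 4.1.** For every finite $k\ge1$ and $\varepsilon>0$, there is a bounded $U\subset D$ with $|U|<v_k(D)+\varepsilon$ and $H_k(R(D\setminus U))\ne0$.

*Proof.* Let $Y=D\setminus U$ with $U$ bounded, and suppose $\tilde H_j(R(Y))\ne0$ for some $j\ge0$. Fix a small $\delta>0$. It suffices to construct a bounded $U'$ with $|U'|\le|U|+O(\delta)$ and $H_{j+1}(R(D\setminus U'))\ne0$.

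*Step 1: a vertex whose link has homology.* Since $R(D)$ is contractible, a nonzero class in $\tilde H_j(R(Y))$ dies after finitely many points are added to $Y$. By inserting intermediate points, we may assume that each new point is at distance less than $\delta$ from a point already present. Apply (F1) at the step where the class dies. We obtain $Y_1\supset Y$, $p_0\in Y_1$ and $p_1\in D$ with
$$|p_0-p_1|<\delta,\qquad \tilde H_j(R(Y_1\cap B(p_1,1)))\ne0.$$

Let $S$ be the finite vertex set of a nonbounding $j$-cycle in this complex. Put
$$T=S\cup(Y_1\cap B(p_0,1-\delta)).$$
Since $S\subset T\subset Y_1\cap B(p_1,1)$, we have $\tilde H_j(R(T))\ne0$.

*Step 2: a pair at distance exactly 1.* Move $p$ along the segment from $p_1$ to $p_0$, and put $T_p=T\cap B(p,1)$. Initially $T_p=T$. At the end, $R(T_p)$ is a cone with apex $p_0$. Along the way $T_p$ can lose only points of $S$, and it never regains them.

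Let $x$ be the first position at which $\tilde H_j(R(T_x))=0$. The points lost at that moment are at distance exactly 1 from $x$. Restore them one at a time. When some point $y$ is restored, $\tilde H_j$ becomes nonzero. By (F1), the link $R(Z)$ of $y$ at that step contains a nonbounding reduced $(j-1)$-cycle $w$. (If $j=0$, then $Z=\emptyset$ and $w$ is the empty simplex.) We have $|x-y|=1$, $y\in B(p_1,1)$, and

$$Y\cap B(p_0,1-\delta)\cap B(y,1)\ \subset\ Z\ \subset\ B[x,1]\cap B(p_1,1)\cap B(y,1). \tag{3}$$

*Step 3: a thin rectangle.* Every vector is orthogonal to some unit vector in $D$, and $D+D\subset D$. So the following moves can be made within $D$. We take all of them much smaller than $\delta$.

Move $x$ slightly towards $p_1$, to a point $x_1$. Now $y$ and all vertices of $w$ lie in $B(x_1,1)$. Move $y$ orthogonally to $y-x_1$, to a point $y'$ with $|x_1-y'|=1$. If the first move was small enough, the vertices of $w$ also lie in $B(y',1)$.

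Choose $y_1\neq y'$ on the segment $x_1y'$, very close to $y'$. Choose $h\in D$ orthogonal to this segment with $|h|^2=1-|x_1-y_1|^2$. Put $x_2=x_1+h$ and $y_2=y_1+h$. The rectangle $x_1y_1y_2x_2$ has sides shorter than 1 and diagonals of length 1. Each vertex of $w$ is at distance less than 1 from all four corners, and hence is not a corner.

Put
$$U'=B(\{x_1,y_1\},1)\setminus(Z\cup\{x_1,y_1\}).$$
By (3), $|U'|\le|U|+O(\delta)$. The corners and the vertices of $w$ lie outside $U'$. So the join of $w$ with the boundary of the rectangle is a $(j+1)$-cycle of $R(D\setminus U')$.

The link of the edge $x_1y_1$ in this complex is a subcomplex of $R(Z)$, so $w$ does not bound in it. Under (F1) for this edge, the relative class of our cycle corresponds to $\pm[w]\ne0$. Hence the cycle does not bound. ∎

## 5. Strict inequalities

In this section $D=\mathbb R^d$. For a nonempty finite $\sigma$ of diameter at most 1, let $\mathcal W_\sigma=\{K\in\mathcal W:\sigma\subset K\}$. This is a nonempty convex set.

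**Lemma 5.1.** If $d\ge3$, then $\mathcal W_\sigma$ is infinite-dimensional.

*Proof.* Suppose it is finite-dimensional. If it contains $K\ne K'$, choose $u$ with $h_K(u)\ne h_{K'}(u)$. Add to $\sigma$ the two points of $K$ that minimize and maximize $\langle\cdot,u\rangle$. Every member of the new $\mathcal W_\sigma$ has support value $h_K(u)$ at $u$, so the affine dimension drops. Repeating, we may assume $\mathcal W_\sigma=\{K\}$.

Any point of $B[\sigma,1]$ lies together with $\sigma$ in a member of $\mathcal W$. Therefore $K=B[\sigma,1]$, and each point of $\partial K$ lies on a unit sphere centred in $\sigma$.

Suppose $p\in\partial K$ lies on two of these spheres, with centres $a\ne b$. Translate so that $p=0$, and note that $0<|a+b|<2$. Every $c\in K$ satisfies $2\langle c,a\rangle\ge|c|^2$ and $2\langle c,b\rangle\ge|c|^2$. With $q=(a+b)/|a+b|$, this gives
$$\langle c,q\rangle\ge|c|^2/|a+b|\qquad(c\in K).$$
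Thus $p$ minimizes $\langle\cdot,q\rangle$ on $K$, and so $q\in\partial K$. Choose $c\in\sigma$ with $|q-c|=1$. Then $|c|^2=2\langle c,q\rangle\ge2|c|^2/|a+b|$, which forces $c=0$. So $p\in\sigma$.

It follows that the spheres partition $\partial K\setminus\sigma$ into finitely many relatively closed sets. For $d\ge3$ this space is connected. So $\partial K$ lies on one unit sphere, and $K$ is a unit ball. This contradicts $\operatorname{diam}K=1$. ∎

**Lemma 5.2.** Let $d\ge3$. For all $m$ and $N$ there is $c>0$ with the following property. If $1\le\#\sigma\le m$, $\operatorname{diam}\sigma\le1$, and $V\subset C(S^{d-1})$ is a linear subspace of dimension at most $N$, then some $K\in\mathcal W_\sigma$ has $\operatorname{dist}(h_K,V)>c$.

*Proof.* Enlarge $V$ by the linear functions, replacing $N$ by $N+d$. We may then translate so that $0\in\sigma$. Such $\sigma$, viewed as $m$-tuples, form a compact set. So it suffices to find a constant that works near each fixed $\sigma$.

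First we show that $K\in\mathcal W_\sigma$ can be approximated by members of $\mathcal W_{\sigma'}$ for nearby $\sigma'$ of diameter at most 1. Shrink $K$ by a factor $1-\eta$ about an interior point, obtaining $K_\eta\subset\operatorname{int}K$. If $\sigma'$ is close enough to $\sigma$, then $\sigma'\cup K_\eta$ has diameter at most 1, so it lies in some $K'\in\mathcal W$. The function $h_{K'}-h_K$ is odd and at least $-\eta$. Hence its norm is at most $\eta$.

By Lemma 5.1, $\mathcal W_\sigma$ contains $N+1$ linearly independent functions. For some $c>0$, they remain independent after any perturbations of norm at most $2c$. For nearby $\sigma'$, approximate them within $c$ by members of $\mathcal W_{\sigma'}$. These approximations cannot all be within $c$ of $V$. ∎

**Lemma 5.3.** Let $d\ge3$ and $k<\infty$. There is $\varepsilon\in(0,1)$ such that $R(Y)$ is $k$-acyclic whenever $E(Y)$ has diameter at most $\varepsilon$.

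*Proof.* By Lemma 3.1 we may assume that $E(Y)$ contains a body, with support function $h_*$. Let $\Sigma$ be the $(k+1)$-skeleton of $R(\mathbb R^d)$. It is $k$-acyclic by (F3). Take $c$ from Lemma 5.2 with $m=k+2$ and $N=2^{k+2}$.

By induction on dimension, choose for each simplex $\sigma$ of $\Sigma$ a body $h_\sigma\in\mathcal W$ that contains $\sigma$ in its interior and satisfies
$$\operatorname{dist}\big(h_\sigma,\ \operatorname{span}(\{h_*\}\cup\{h_\tau:\emptyset\ne\tau\subsetneq\sigma\})\big)>c.$$
To get the interior condition, move the body given by Lemma 5.2 slightly towards any body containing $\sigma$ in its interior. Extend this assignment affinely over the barycentric subdivision, obtaining $\Phi:\Sigma\to\mathcal W$. The body $\Phi(p)$ contains $\operatorname{top}(p)$ in its interior.

We claim that $\Phi$ avoids $E(Y)$ if $\varepsilon$ is small. Suppose $\Phi(p)=\sum_{i=0}^lt_ih_{\sigma_i}\in E(Y)$, where $\sigma_0\subsetneq\dots\subsetneq\sigma_l$. Put
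$$g_i=h_{\sigma_i}-h_*,\qquad s_i=\|t_0g_0+\dots+t_ig_i\|.$$
Then $s_l\le\varepsilon$. The bodies $h_{\sigma_i}$ share a point, so they are within distance 1 of each other. Hence $\|g_i\|\le2$. By construction $t_i\le s_i/c$, and so $s_{i-1}\le(1+2/c)s_i$. Therefore
$$1=\sum_i t_i\le(k+2)(1+2/c)^{k+1}\varepsilon/c,$$
which is false for small $\varepsilon$.

A partition of unity subordinate to the sets $O_y$ gives a map $\Psi:\mathcal W\setminus E(Y)\to R(Y)$. It sends $K$ into a simplex with vertices in $Y\cap\operatorname{int}K$. By Lemma 2.1, the restriction of $\Psi\Phi$ to the $(k+1)$-skeleton of $R(Y)$ is homotopic to the inclusion. That inclusion is surjective on homology in degrees up to $k$, and we have factored it through the $k$-acyclic complex $\Sigma$. ∎

*Proof of Theorem C(2).* Suppose $v_k=v_{k+1}=v$. Take $\varepsilon$ from Lemma 5.3. Choose a bounded $U$ with $|U|<v+\varepsilon^db_d$ such that $R(Y)$ is not $k$-acyclic, where $Y=\mathbb R^d\setminus U$. Put
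$$P=\{p\in U:|U\cap B(p,1)|<v\}.$$
Add points of $P$ to $Y$ one at a time. Since $v=v_{k+1}$, Lemma 3.2 shows that each link is $k$-acyclic. By (F1), homology in degrees up to $k$ is unchanged. So $R(Y\cup P)$ is not $k$-acyclic.

By Lemma 5.3, there are $K,K'\in E(Y\cup P)$ and a unit vector $u$ with $h_K(u)>h_{K'}(u)+\varepsilon$. Equivalently, $h_K(u)+h_{K'}(-u)>1+\varepsilon$. So there are $p\in\operatorname{int}K$ and $q\in\operatorname{int}K'$ with $|p-q|>1+\varepsilon$.

Since $p\in U\setminus P$, we have $|U\cap B(p,1)|\ge v$. The set $q+\varepsilon(\operatorname{int}K'-q)$ lies in $U\setminus B(p,1)$ and has volume at least $\varepsilon^db_d$. Hence $|U|\ge v+\varepsilon^db_d$, a contradiction. ∎

*Proof of Theorem C(3).* Apply (1) to the vertices of a unit equilateral triangle. Then $B[\sigma,1]$ is the Reuleaux triangle, so $v_2\le b_2$. By part (1), $v_k=b_2$ for all $k\ge2$.

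The complement of the open unit square is a union of four closed half-planes, and opposite ones are at distance 1. Assign to each point a half-plane containing it. This defines a simplicial map from the Rips complex onto a 4-cycle. The midpoints of the sides give a section, so $H_1\ne0$. Thus $v_1\le1$.

For the lower bound we use the theorem of Chambers, de Silva, Erickson and Ghrist [CSEG]. It says that the projection of a finite planar Rips complex onto its *shadow*, the union of the convex hulls of its simplices, induces isomorphisms on $\pi_0$ and $\pi_1$.

Let $U$ be bounded, and let $z$ be a nonbounding 1-cycle of $R(\mathbb R^2\setminus U)$. Let $Y'$ be the open $\delta$-neighbourhood of $\mathbb R^2\setminus U$, and put $t=1-2\delta$. For small $\delta$, (F2) shows that $z$ is a nonbounding cycle of $R(Y',t)$.

Suppose every point of the plane lies on a segment of length less than $t$ with endpoints in $Y'$. As $Y'$ is open, every point is then interior to the convex hull of a simplex. By compactness, some finite subset of $Y'$ contains the vertices of $z$ and has a shadow covering their convex hull. Then $z$ bounds by [CSEG], a contradiction.

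So some point $p$ lies on no such segment. Let $\rho(\theta)$ be the distance from $p$ to $Y'$ along the ray with direction $\theta$. Then $\rho(\theta)+\rho(\theta+\pi)\ge t$, and
$$|U|\ge\frac12\int_0^{2\pi}\rho(\theta)^2\,d\theta\ge\frac{\pi t^2}4.$$
Let $\delta\to0$ and apply Proposition 4.1 to get $v_1\ge\pi/4$. ∎

## 6. Stability under changes of nearly critical edges

A *$\delta$-complex* on $Z\subset D$ is the clique complex of a graph on $Z$ that has all edges of length less than $1-\delta$ and none of length greater than $1+\delta$. These are the quasi-Rips complexes of [CSEG].

Let $\sigma$ be a tuple in $D$ of diameter at most $1+\delta$. It may be empty or have repeated entries. A *$(\delta,v)$-complex over $\sigma$* is a $\delta$-complex on a set $Z\subset B[\sigma,1+\delta]$ such that $B(\sigma,1-\delta)\setminus Z$ is bounded and has measure at most $v$.

**Lemma 6.1.** Let $0<\delta<1/20$, $t=1-10\delta$ and $\operatorname{diam}\sigma\le1+\delta$. There is a tuple $\sigma'$ in $D$ of the same length, with diameter less than $t$, such that
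$$B(\sigma,1-20\delta)\subset B(\sigma',t)\subset B(\sigma,1-\delta).$$
In particular, $|B(\sigma,1-\delta)|\ge(1-10\delta)^dv_\infty(D)$.

*Proof.* We may assume that $\sigma$ is nonempty. By Jung's theorem, it lies in a ball of radius at most $(1+\delta)/\sqrt2$ centred in its convex hull. Shrink $\sigma$ about this centre by the factor $t/(1+2\delta)$. The diameter becomes less than $t$, and each point moves by at most $12\delta/\sqrt2<9\delta$. ∎

**Proposition 6.2.** Let $k<\infty$ and $0\le v<v_k(D)$. There is $\delta>0$ such that, for every $m\ge0$, every $(\delta,v)$-complex over an $m$-tuple is $(k-m)$-acyclic.

*Proof.* We use downward induction on $m$. There is nothing to prove for $m\ge k+2$. Suppose $\delta'<1$ works for all lengths greater than $m$. Choose $\delta\le\delta'/20$ so that $t=1-10\delta$ satisfies $v<t^dv_k(D)$.

Let $\Delta$ be a $(\delta,v)$-complex over an $m$-tuple $\sigma$, with vertex set $Z$. Take $\sigma'$ from Lemma 6.1, and put $Z_0=Z\cap B(\sigma',t)$. By Lemma 3.2, the subcomplex $R(Z_0,t)$ of $\Delta$ is $(k-m)$-acyclic.

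Any cycle of $\Delta$ lies in a subcomplex built from $R(Z_0,t)$ in finitely many steps, as follows. First add vertices of $Z$ one at a time, each with all its edges of length less than $t$. Then add further edges of $\Delta$ one at a time. At each step take the clique complex.

Let $\tau$ be the vertex or edge added at some step. Its link is a $\delta'$-complex. The vertex set of the link lies in $B[(\sigma,\tau),1+\delta]$ and contains $(Z_0\cap B(\tau,t))\setminus\tau$. The concatenated tuple $(\sigma,\tau)$ has diameter at most $1+\delta$, and
$$B((\sigma,\tau),1-\delta')\subset B(\sigma',t)\cap B(\tau,t).$$
So the link is a $(\delta',v)$-complex over $(\sigma,\tau)$. By induction it is $(k-m-\#\tau)$-acyclic.

By (F1), the relative homology of each step vanishes in degrees up to $k-m$. Thus every step preserves $(k-m)$-acyclicity, and $\Delta$ is $(k-m)$-acyclic. ∎

## 7. A criterion for the homotopy type

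Say that a finite set $X\subset M$ *pierces at scale $s$* if it meets $B[\sigma,s]$ for every nonempty finite $\sigma\subset M$ of diameter at most $s$. Let $\bar R(X,s)$ be the complex of subsets of diameter **at most** $s$.

**Proposition 7.1.** There is $s_0(M)>0$ with the following property. If $s\le s_0$ and $X$ pierces at scale $s$, then $\bar R(X,s)\hookrightarrow\bar R(X',s)$ is a homotopy equivalence for every finite $X'$ with $X\subset X'\subset M$.

The proof is a finite, continuous version of the classical procedure for completing a set to one of constant width.

*Proof.* Choose $s_0$ so that, in every ball $B[x,10s_0]$, minimizing geodesics are unique, stay in the ball and depend continuously on their endpoints, and $\operatorname{dist}(x,\cdot)^2$ is strictly convex along them.

It suffices to add one point $x\notin X$ and show that its link
$$\Sigma=\bar R(X\cap B[x,s],s)$$
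is contractible. Let $q_1,\dots,q_m$ be the vertices of $\Sigma$. Piercing gives $m\ge1$.

*Nearest points are continuous.* Let $A$ be a tuple containing $x$, of diameter at most $s$, and let $q\in B[x,s]$. The set $B[A,s]$ is compact and convex, and it contains $A$. So it has a unique point $P_q(A)$ nearest to $q$. We claim that $P_q(A)$ is continuous in $A$, among such tuples of a fixed length.

Start with $c=x$. For each $a\in A$ in turn, replace $c$ by the midpoint of $c$ and $a$. By convexity, the final point $c$ lies in $B(A,s)$. Hence so does every point of the geodesic from $c$ to $P_q(A)$, except possibly the last.

If $A_l\to A$, each of these points lies in $B[A_l,s]$ for large $l$. So every limit point of $P_q(A_l)$ is at least as close to $q$ as $P_q(A)$ is. Such a limit point also lies in $B[A,s]$, so it equals $P_q(A)$. This proves the claim.

*A simplex for each point of the cone.* Let $\gamma_i:[0,1]\to M$ be the geodesic from $x$ to $q_i$. For a point $p=t_0x+\sum t_iq_i$ of the cone $x*\Sigma$, put $T=\max_{0\le i\le m}t_i$ and
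$$A_0(p)=\big(x,\gamma_1(t_1/T),\dots,\gamma_m(t_m/T)\big).$$
This tuple has diameter at most $s$. Indeed, if $t_i,t_j>0$, then $\{x,q_i,q_j\}$ has diameter at most $s$. Convexity of balls, used twice, gives the same bound for $\gamma_i\cup\gamma_j$.

For $i=1,\dots,m$, obtain $A_i(p)$ by appending $P_{q_i}(A_{i-1}(p))$ to $A_{i-1}(p)$. These tuples have diameter at most $s$ and depend continuously on $p$. Put
$$F(p)=X\cap B[A_m(p),s]\subset\{q_1,\dots,q_m\}.$$
This set is nonempty because $X$ pierces. If $q_i\in F(p)$, then $q_i\in B[A_{i-1}(p),s]$, so the point appended at step $i$ was $q_i$ itself. Thus $F(p)\subset A_m(p)$, and $F(p)$ is a simplex of $\Sigma$. For $p\in\Sigma$ we have $\operatorname{top}(p)\subset A_0(p)$, and therefore $\operatorname{top}(p)\subset F(p)$.

*The contraction.* The closed sets $\{p:q_i\in F(p)\}$ cover the compact cone. Any subfamily with a common point indexes a simplex of $\Sigma$. By compactness, the same holds for sufficiently small open neighbourhoods of these sets.

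A partition of unity subordinate to those neighbourhoods gives a map $g:x*\Sigma\to\Sigma$ such that $g(p)$ and $F(p)$ always lie in a common simplex. By Lemma 2.1, $g|_\Sigma$ is homotopic to the identity. It extends over the cone, so $\Sigma$ is contractible. ∎

**Corollary 7.2.** Let $s$ be small, and suppose $X$ pierces at all scales $s'<s$ sufficiently close to $s$. Then $R(X,s)\simeq M$.

*Proof.* For finite $X'\supset X$, we have $R(X',s)=\bar R(X',s')$ for all $s'<s$ close enough to $s$. So $R(X,s)\hookrightarrow R(X',s)$ is a homotopy equivalence. Passing to the direct limit and using Whitehead's theorem gives $R(X,s)\simeq R(M,s)$. Now apply (F3). ∎

## 8. Proofs of Theorems A and B

Fix $1\le k\le\infty$ and a small $\eta>0$. We choose $\delta\in(0,\eta)$ small in terms of $d,k,\eta$, and then take $r$ small in terms of all these parameters, $M$ and $f$. Constants $c,C>0$ do not depend on $n$ or $r$. Constants implicit in $O(\eta)$ do not depend on $\eta$ or $\delta$ either. Write $X=X_n$.

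### 8.1. Charts and cells

A *chart of type $D$ and radius $\ell$ at $x$* is a bijection $\phi$ from a subset of $M$ containing $B(x,\ell r/2)$ onto $B(0,\ell)\subset D$. We require that $\phi(x)=0$ and that $\phi$ be $(1+\delta)$-bi-Lipschitz for the metric $\operatorname{dist}/r$.

For fixed $\ell$ and all small $r$, charts of type $\mathbb R^d$ exist at every $x$ with $\operatorname{dist}(x,\partial M)\ge\ell r$. Charts of type $\mathbb H$ exist at every $x\in\partial M$. To obtain them, use normal coordinates or flatten the boundary. A chart multiplies volumes by $r^{-d}$, up to a factor $(1+\delta)^{\pm d}$. A set is *central* in the chart if $\ell\ge20$ and the set lies in $B(x,\ell r/4)$.

We discretize in the manner standard for random geometric graphs [P]. Partition $M$ into Borel *cells* of diameter at most $\delta r$ and volume at least $cr^d$. The Voronoi cells of a maximal $\delta r/2$-separated set will do.

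Two cells are *neighbours* if their distance is at most $2r$. Each cell has at most $C$ neighbours. An *animal* is the union of a family of cells that is connected under this relation. A cell or animal is *empty* if it contains no point of $X$. A *cluster* is a maximal empty animal.

Fix $N\ge2$, independent of $r$, so that any $N$ cells have total volume greater than $v_kr^d$. Call an animal $\Gamma$ *heavy* if either

* $\operatorname{vol}\Gamma>(1-\eta)v_kr^d$, or
* $\operatorname{dist}(\Gamma,\partial M)<20Nr$ and $\operatorname{vol}\Gamma>(1-\eta)v_k^+r^d$.

A *witness* is a heavy animal with at most $N$ cells. Every cell of an empty heavy animal lies in an empty witness.

There are at most $Cr^{-d}$ witnesses of the first kind and $Cr^{1-d}$ of the second. Since $f$ is continuous, the expected number of empty witnesses is at most $Cm_\eta$, where

$$m_\eta=r^{-d}e^{-(1-2\eta)a_k\Lambda}+r^{1-d}e^{-(1-2\eta)a_k^+\Lambda}. \tag{4}$$

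### 8.2. Localizing homology

Let $k<\infty$ and $s\in[r,(1+\delta)r]$. Mark one point in each cell. Define $\pi:M\to M$ as follows. It fixes $X$. It sends every other point of a nonempty cell to a sample point in that cell. It sends each empty cell to its marked point.

Let $Q$ be the complex of finite sets $\sigma\subset M$ with $\operatorname{diam}\pi(\sigma)<s$. It is a clique complex. It has all edges shorter than $(1-2\delta)r$ and none longer than $(1+3\delta)r$. So in any chart it is a $5\delta$-complex.

For a union $\Gamma$ of empty cells, let $Q-\Gamma$ be the subcomplex induced on $M\setminus\Gamma$. The map $\pi$ is a simplicial retraction contiguous to the identity, and it preserves cells. It therefore gives homotopy equivalences

$$Q-\Gamma\simeq R(\pi(M\setminus\Gamma),s), \tag{5}$$

compatible with inclusions. In particular, $Q-V\simeq R(X,s)$, where $V$ is the union of all empty cells.

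No simplex of $Q$ meets two clusters. So the relative chain complex splits, and

$$H_j(Q,Q-V)=\bigoplus_{\text{clusters }\Gamma}H_j(Q,Q-\Gamma). \tag{6}$$

Next we claim that

$$H_j(Q)\cong H_j(M)\qquad(j\le k+1). \tag{7}$$

Indeed, $Q$ is obtained from $R(M,(1-2\delta)r)\simeq M$ by adding edges. Each edge is central in a chart of radius 20 or 100. In that chart, its link at any stage is a $(5\delta,0)$-complex over the edge. Apply Proposition 6.2 with $k+2$ in place of $k$ and with $v=0$. For small $\delta$ these links are $k$-acyclic, so (F1) gives (7).

Now let $\Gamma$ be a union of empty cells that is central in a chart $\phi$ of type $D$. Transport the graph of $Q$ to the image of $\phi$. Extend it to all of $D$ by joining each remaining pair exactly when its distance is less than 1. Let $Q'$ be the resulting $5\delta$-complex.

The simplices of $Q$ meeting $\Gamma$ correspond exactly to the simplices of $Q'$ meeting $\phi(\Gamma)$. Also, $Q'$ is $(k+2)$-acyclic, by the same application of Proposition 6.2. Hence

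$$H_j(Q,Q-\Gamma)\cong\tilde H_{j-1}(Q'-\phi(\Gamma))\qquad(j\le k+1). \tag{8}$$

### 8.3. Upper bounds

**Lemma 8.1.** Let $k<\infty$. If a cluster $\Gamma$ is not heavy, then $H_j(Q,Q-\Gamma)=0$ for $j\le k+1$.

*Proof.* The cluster has fewer than $N$ cells, so its diameter is at most $3Nr$. If $\operatorname{dist}(\Gamma,\partial M)\ge20Nr$, it is central in a chart of type $\mathbb R^d$ and radius $20N$. Otherwise it is central in a chart of type $\mathbb H$ and radius $100N$. In both cases, for small $\delta$,
$$|\phi(\Gamma)|\le(1+\delta)^d(1-\eta)v_k(D)\le(1-\eta/2)v_k(D).$$
By Proposition 6.2 with $m=0$, the complex $Q'-\phi(\Gamma)$ is $k$-acyclic once $\delta$ is small in terms of $d,k,\eta$. Apply (8). ∎

**Lemma 8.2.** Suppose no witness is empty. Then for all $s\in[r,(1+\delta)r]$, we have $H_k(R(X,s))\cong H_k(M)$ if $k<\infty$, and $R(X,s)\simeq M$ if $k=\infty$.

*Proof.* For finite $k$, combine Lemma 8.1 with (5)–(7).

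For $k=\infty$, by Corollary 7.2 it suffices to show that $X$ pierces at every scale $s'\in[(1-\delta)r,(1+\delta)r]$. Suppose instead that $\operatorname{diam}\sigma\le s'$ and $X\cap B[\sigma,s']=\emptyset$. The cells meeting $B(\sigma,(1-2\delta)r)$ are then empty, and any two are neighbours. Let $\Gamma$ be their union.

If some point of $\sigma$ is at distance at least $20r$ from $\partial M$, then $\sigma$ is central in a chart of type $\mathbb R^d$ and radius 20. Otherwise it is central in a chart of type $\mathbb H$ and radius 100, and $\Gamma$ lies within $21r$ of $\partial M$. In either case $\phi(\Gamma)\supset B(\phi(\sigma),1-5\delta)$ and $\operatorname{diam}\phi(\sigma)\le1+5\delta$. Lemma 6.1 gives
$$\operatorname{vol}\Gamma\ge(1+\delta)^{-d}(1-50\delta)^dv_\infty(D)r^d.$$
For small $\delta$, the empty animal $\Gamma$ is heavy. So it contains an empty witness, a contradiction. ∎

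*Proof of Theorem A(1).* We may assume $\Lambda=(1+\varepsilon)C_k\log n$. Choose $\eta$ with $(1-2\eta)(1+\varepsilon)>1$. Then $m_\eta\to0$.

The arguments above hold at all scales up to some fixed $r_1>0$. Apply them at each scale $(1+\delta)^ir\le r_1$, $i\ge0$. By (4), the probability of an empty witness at any of these scales is at most
$$C\sum_{i\ge0}(1+\delta)^{-i(d-1)}m_\eta\to0.$$
Lemma 8.2 now gives the conclusion for all $s\in[r,r_1]$.

To make the upper endpoint independent of $k$ and $\varepsilon$, let $r_0$ be the value of $r_1$ for $k=\infty$ and $\varepsilon=1$. That case gives $R(X,s)\simeq M$ for all $s\in[(2C_\infty\log n/n)^{1/d},r_0]$. The left endpoint is eventually below any fixed $r_1$. ∎

For Theorem B we also need a bound on the expectation. Let $k<\infty$, $s=r$ and $\Lambda\ge1$. By (7) and the exact sequence of the pair,
$$\beta_k(R(X,r))\le\beta_k(M)+\dim H_{k+1}(Q,Q-V).$$
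By (6) and Lemma 8.1, only heavy clusters contribute to the last term. By (5), the contribution of a cluster is at most the number of $(k+1)$-simplices of $R(\pi(M),r)$ containing one of its marked points.

A marked point lies in at most $(\nu+C)^{k+1}$ such simplices, where $\nu$ counts the sample points within distance $r$ of it. Conditionally on a given witness being empty, $\nu$ is binomial with mean at most $C\Lambda$. Summing over witnesses and their cells gives

$$\mathbb E\beta_k(R(X,r))\le\beta_k(M)+C\Lambda^{k+1}m_\eta. \tag{9}$$

### 8.4. Lower bounds

Let $k<\infty$, $s=r$, $\Lambda\to\infty$ and $\Lambda\le(1-\varepsilon)C_k\log n$. The definition of $C_k$ gives $\mu_k\ge n^{\varepsilon/2}$.

Fix a type $D$, allowing $D=\mathbb H$ only if $\partial M\ne\emptyset$. Put $f_D=\min_Mf$ for $D=\mathbb R^d$, and $f_D=\min_{\partial M}f$ for $D=\mathbb H$.

Use Proposition 4.1, (F2) and a slight dilation. We obtain a bounded $U\subset D$ with $|U|<v_k(D)+\eta$, and a number $\theta>0$, such that for $Y=D\setminus U$ the map

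$$H_k(R(Y,1-\theta))\to H_k(R(Y,1+\theta))\quad\text{is nonzero}. \tag{10}$$

In addition to the earlier requirements, take $\delta<\theta/10$. Choose $\ell\ge100$ with $U\subset B(0,\ell/10)$.

Choose charts $\phi_i$ of type $D$ and radius $\ell$, with disjoint domains on which $f\le f_D+\eta$. By continuity of $f$, there are at least $cr^{-d}$ such charts if $D=\mathbb R^d$, and at least $cr^{1-d}$ if $D=\mathbb H$.

Let $\Gamma_i$ be the union of the cells contained in $\phi_i^{-1}(U)$. It is central in $\phi_i$. Let $A_i$ be the event that $\Gamma_i$ is empty and every other cell neighbouring it is nonempty. Let $S$ be the number of events $A_i$ that occur.

On $A_i$, the set $\Gamma_i$ is a union of clusters. The set $D\setminus\phi_i(\Gamma_i)$ contains $Y$, and each of its points is within $2\delta$ of a point of $Y$. So the inclusion in (10) factors as
$$R(Y,1-\theta)\subset Q'-\phi_i(\Gamma_i)\longrightarrow R(Y,1+\theta).$$
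Hence $H_k(Q'-\phi_i(\Gamma_i))\ne0$, and (8) gives $H_{k+1}(Q,Q-\Gamma_i)\ne0$. By (6), (7) and the exact sequence of $(Q,Q-V)$,

$$\beta_k(R(X,r))\ge S-\beta_{k+1}(M). \tag{11}$$

Put $p_i=\int_{\Gamma_i}f$, so that $p_i\le(v_k(D)f_D+O(\eta))r^d$. Conditionally on $\Gamma_i$ being empty, each of its boundedly many other neighbouring cells is empty with probability at most $e^{-c\Lambda}$. Therefore, uniformly in $i$,
$$\mathbb P(A_i)=(1-o(1))(1-p_i)^n.$$
For $i\ne j$,
$$\mathbb P(A_i\cap A_j)\le(1-p_i-p_j)^n\le(1-p_i)^n(1-p_j)^n=(1+o(1))\mathbb P(A_i)\mathbb P(A_j).$$
Thus $\operatorname{Var}S\le\mathbb ES+o((\mathbb ES)^2)$.

For each $n$, use the type $D$ that corresponds to the larger term of $\mu_k$. Since $r^{-d}=n/\Lambda$, we get $\mathbb ES\ge\mu_ke^{-O(\eta)\Lambda}$. For small $\eta$ this is at least $n^{\varepsilon/4}$. Chebyshev's inequality and (11) now give

$$\beta_k(R(X,r))\ge\mu_ke^{-O(\eta)\Lambda}\quad\text{a.a.s.} \tag{12}$$

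*Proof of Theorem B.* By (9), $\mathbb E\beta_k\le\mu_ke^{O(\eta)\Lambda}$. Markov's inequality gives an a.a.s. upper bound of the same form. Inequality (12) gives the matching lower bound, both a.a.s. and in expectation. Since $\eta$ is arbitrarily small, the theorem follows. ∎

*Proof of Theorem A(2).* For finite $k$, this follows from (12) with $\eta$ small.

For $k=\infty$, inequality (2) gives $\lim_jC_j\ge C_\infty$. Choose a finite $j$ with $(1-\varepsilon/2)C_j\ge(1-\varepsilon)C_\infty$, and apply the finite case in degree $j$. ∎
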